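# The Rate of Convergence of Monte Carlo Tree Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planner that searches a tree by repeated simulation, using the UCT algorithm with exploration constant $c$. The original analysis of UCT asserts a bias of $O(\log n/n)$ after $n$ simulations and a polynomially small probability of choosing a wrong move. That analysis is known to have a gap, and the true rate has remained open. We show that both assertions are false, and we determine the rate. On trees with $D\ge2$ levels of decisions, the bias and the failure probability decay, in the worst case, as the $(D-1)$-fold iterated logarithm of $n$ raised to the power $-2c^2$. We then characterize the rates available to any scheme in which each node consults only its own subtree. For slowly varying $f$, regret $O(f(n))$ is attainable if and only if the $D$-fold iterate of $f$ grows at least logarithmically. Scheduling exploration by a global clock removes this barrier. In discounted problems with discount factor $\alpha$, the worst-case error of UCT is $\alpha^{(1+o(1))\log^* n}$. The global clock and the truncation used for discounted problems are based on ideas from Lempel-Ziv reinforcement learning.

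**Index Terms.** Monte Carlo tree search, UCT, context tree, dynamic programming, multi-armed bandits, regret.

## I. Introduction

Consider a planner that can simulate a finite tree of decisions and chance events. Each simulation follows a path from the root to a leaf and yields a payoff in $[0,1]$. After $n$ simulations, the planner estimates the value of the root by the average payoff and recommends a first move.

The UCT algorithm of Kocsis and Szepesvári [1] builds each path one move at a time. At a node visited $m$ times before, it selects the child $i$ that maximizes

$$
\bar X_i+c\sqrt{\frac{\log m}{N_i}}. \tag{1}
$$

Here $N_i$ counts earlier visits to the child, $\bar X_i$ is their average payoff, and $c>0$ is a constant. This rule underlies much of the practice of Monte Carlo tree search.

The main theorem of [1] states that, with $c$ scaled by the horizon, the root estimate has bias $O(\log n/n)$ and the recommendation fails with polynomially small probability. Shah, Xie and Xu [2] pointed out that the proof is incomplete. It requires the payoffs of a child to concentrate exponentially, although they are produced by another bandit algorithm. They replaced the logarithm in (1) with a power of $m$ and obtained a bias of $O(n^{-1/2})$. Dam, Maillard and Kaufmann [3] obtained this rate for a broader family of methods in stochastic environments.

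These works leave three questions open. Is the theorem of [1] true? If not, what is the rate of UCT? Can some other rule of the same kind attain the rate that was claimed? A small tree answers the first.

**Example 1 (Three Leaves).** At the root, the planner may stop and receive $2/3$, or continue to a node $v$. At $v$, it may stop and receive $1/3$, or play a lottery that pays $1$ with probability $9/10$ and $0$ otherwise. The optimal plan is to play the lottery.

As long as the lottery has paid only zeros, rule (1) sends at most $1+9c^2\log n$ of the first $n$ simulations to $v$. The node $v$ applies (1) with *its own* visit count, so it plays the lottery at most

$$
k=1+9c^2\log(1+9c^2\log n)
$$

times. The first $\lfloor k\rfloor$ draws are all zero with probability at least $10^{-k}$, which exceeds $(\log n)^{-21c^2}$ for large $n$. In that event, all but $O(\log n)$ simulations make the wrong first move. Neither the failure probability nor the bias is polynomially small, whatever the value of $c$.

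We answer the other two questions as well. Write $f^{(D)}$ for the $D$-fold composition of $f$ with itself.

1. On every tree with $D\ge2$ levels of decisions, the bias and failure probability of UCT are at most $(\log^{(D-1)}n)^{-2c^2+o(1)}$. Neither the number of logarithms nor the exponent can be improved (Corollary 1).
2. Call a scheme *local* if each node consults only the record of its own subtree. For slowly varying $f$, a local scheme with expected regret $O(f(n))$ exists exactly when $f^{(D)}(n)=\Omega(\log n)$ (Theorem 2). Polylogarithmic regret is therefore impossible. A suitable bonus attains bias $n^{-1+o(1)}$, improving on $n^{-1/2}$.
3. The guarantees claimed in [1] do hold if the bonus depends on the total number of simulations and has depth-dependent constants (Theorem 3).
4. When UCT grows its tree by one node per simulation in a discounted problem, its worst-case error is $\alpha^{(1+o(1))\log^*n}$ (Theorem 4).

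Several earlier results bear on ours. Audibert, Munos and Szepesvári [4] showed that the regret of the bandit algorithm UCB1 has only polynomial tails. Arora, Marinov and Mohri [5] used this to show that an optimistic scheme for combining bandit algorithms can have nearly linear expected regret. Example 1 applies the same mechanism to UCT. Our lower bounds use the change of measure of Lai and Robbins [6].

Coquelin and Munos [7], and later Orseau and Munos [8], gave deterministic trees on which UCT needs a tower of exponentials in $D$ to find the best leaf. These examples concern the initial phase of the search. Their effect can be absorbed into the constants of [1], so they do not decide the rate on a fixed tree. Inflating the bonus with height, as we do in Theorem 3, was proposed in [7]. Logarithmic regret is also known for methods that back up confidence bounds instead of sample averages [9].

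UCT resembles the active LZ algorithm of Farias, Moallemi, Van Roy and Weissman [10]. That algorithm controls an unknown system with a Lempel-Ziv tree [11] of actions and observations. It adds one leaf per phrase, and refreshes counts and values in a backward pass. Its analysis studies each context along the subsequence of its own visits, and uses the Bellman equation to carry accuracy from descendants to ancestors.

The tree of UCT is an object of the same kind, with simulations in place of phrases, and our analysis also uses backward induction. One difference turns out to be decisive. Exploration in [10] follows global time, whereas in UCT it follows the visit count of the node. Each level of the backward induction then costs one composition with the exploration function.

Section II sets out the model, and Section III defines the search schemes. Section IV contains the theorems and their proofs. Section V closes with open questions.

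## II. Problem Formulation

We are given a finite rooted tree in which every node has at most $K$ children. Each internal node is a *max node*, a *min node* or a *chance node*. Max and min nodes are *decision nodes*, and the root $o$ is one of them. A chance node selects a child according to a fixed distribution. A leaf draws a payoff from a fixed distribution on $[0,1]$. The planner knows neither kind of distribution. This model includes games, as well as finite-horizon Markov decision problems with finitely many possible rewards, unrolled into their trees of histories.

The value $\mu_v$ of a leaf is its mean payoff. The value of an internal node is the maximum, minimum or expectation of the values of its children. The *height* $h(v)$ is the largest number of decision nodes on a downward path from $v$, counting $v$ itself. The height of the tree is $h(o)$.

A child $i$ of a decision node $v$ has gap $\Delta_i=|\mu_v-\mu_i|$. The move to $i$ is *suboptimal* if $\Delta_i>0$.

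The payoff of a simulation is credited to every node on its path. Let $N_v(n)$ be the number of visits to $v$ in the first $n$ simulations, and let $\bar X_v(m)$ be the average of the first $m$ payoffs credited to $v$. We measure regret by

$$
Z_n=\text{the number of suboptimal moves in the first $n$ simulations}.
$$

The difference between a payoff and $\mu_o$ telescopes along the path, and the terms from chance nodes and leaves have mean zero. Hence the *bias* is

$$
\mathsf E[\bar X_o(n)]-\mu_o=\frac1n\sum_{(v,i)}(\mu_i-\mu_v)\,\mathsf E[N_i(n)], \tag{2}
$$

where the sum is over decision nodes $v$ and their children $i$. Its absolute value is at most $\mathsf E[Z_n]/n$. If there are no min nodes, it is also at least a constant multiple of $\mathsf E[Z_n]/n$.

Two recommendations are in common use: the most visited child of the root, and the child with the best average. A recommendation *fails* if it is suboptimal. Our bounds on failure probabilities apply to both.

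Logarithms are natural. Unless stated otherwise, constants $C$ and asymptotic notation may depend on the tree and on the scheme.

## III. Local Search Schemes

**Definition 1 (Locality).** A scheme is *local* if the choice at each decision node $v$ is a function of a private random seed of $v$ and the record of earlier visits to $v$. This record consists of the paths followed below $v$ and their payoffs. The function may depend on $v$ and on the shape of the tree, but not on the number of simulations planned.

The definition places no restriction on how the record is used. It allows polynomial bonuses, fixed prior weights on moves, posterior sampling, and maximum or power-mean backups.

**Definition 2 (Admissibility).** A function $f:[1,\infty)\to[0,\infty)$ is *admissible* if it is nondecreasing and unbounded, and $f(2x)/f(x)\to1$.

Put $f^{(0)}(x)=x$ and $f^{(h+1)}=f\circ f^{(h)}$, for large $x$. An admissible function satisfies $f(x)=x^{o(1)}$, so $f^{(h+1)}=o(f^{(h)})$. For every constant $A>0$ and every $h\ge1$,

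$$
f^{(h)}(Ax)\sim f^{(h)}(x),\qquad (Af)^{(h)}(x)\sim A\,f^{(h)}(x). \tag{3}
$$

**Algorithm 1 ($f$-UCT).** At a max node visited $m$ times before, select an unvisited child if there is one. Otherwise, select a child with the largest *index*

$$
\bar X_i(N_i)+\sqrt{f(m)/N_i},
$$

where $N_i$ is the current number of visits to child $i$. At a min node, do the same with every payoff $X$ replaced by $1-X$. Break ties in a fixed order.

This scheme is local, and UCT is the case $f(m)=c^2\log m$. Our finite-horizon lower bounds use the following extension of Example 1.

**Example 2 (The Comb).** There are max nodes $v_1,\dots,v_D$, with root $v_1$. At $v_d$ the planner may *stop*, receiving the constant $b_d$, or *continue* to $v_{d+1}$. The node $v_{D+1}$ is a leaf with a Bernoulli payoff of mean $q$. We take $b_1>\dots>b_D$. If $q<b_D$, continuing is suboptimal at every node. If $q>b_1$, stopping is suboptimal at every node.

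## IV. Analysis

### A. Preliminaries

Give each leaf an i.i.d. sequence of payoffs and each chance node an i.i.d. sequence of selections, to be used in order. Under a local scheme, the sequences and seeds in the subtree of $v$ determine what happens on the $m$th visit to $v$. Thus $\bar X_v(m)$ is defined for every $m$, whether or not the search makes that many visits. Its law does not depend on the distributions outside the subtree. We call $m$ the *clock* of $v$.

**Definition 3 (Accuracy).** A sequence with running averages $\bar X(m)$ is *$(\eta,\lambda)$-accurate* for $\mu$ if

$$
|\bar X(m)-\mu|\le\eta+\sqrt{\lambda/m}\qquad\text{for all }m\ge1.
$$

A node $v$ is $(\eta,\lambda)$-accurate if its payoffs are $(\eta,\lambda)$-accurate for $\mu_v$. Let $\Lambda_v(\eta)$ be the least $\lambda\geq 0$ for which this holds.

**Lemma 1.** *An i.i.d. sequence in $[0,1]$ fails to be $(\eta,\lambda)$-accurate for its mean with probability at most $\eta^{-2}e^{-2\lambda}$.*

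*Proof.* By Hoeffding's inequality, the probability is at most

$$
\sum_{m\ge1}2e^{-2m(\eta+\sqrt{\lambda/m})^2}\le2e^{-2\lambda}\sum_{m\ge1}e^{-2m\eta^2}\le\eta^{-2}e^{-2\lambda}.\qquad\blacksquare
$$

Accuracy passes easily through a chance node $v$. Suppose its children are $(\eta,\lambda)$-accurate. Suppose also that the i.i.d. sequence of values of the selected children is $(\eta',\lambda)$-accurate for $\mu_v$. If the first $m$ visits give counts $N_i$, then $\sum_i\sqrt{N_i}\le\sqrt{Km}$, and so

$$
|\bar X_v(m)-\mu_v|\le\eta'+\sqrt{\lambda/m}+\sum_{i:N_i>0}\frac{N_i}{m}\Big(\eta+\sqrt{\lambda/N_i}\Big)\le\eta+\eta'+\sqrt{4K\lambda/m}. \tag{4}
$$

### B. A Backward Induction Lemma

At a decision node, the bonus must first grow large enough to cover the errors of the children. The time this takes is

$$
M(\lambda)=\min\{m\in\mathbb N,\ m\ge1:\ f(m)\ge\lambda\}.
$$

The next lemma is deterministic. It plays the part that the dynamic programming lemma plays in [10].

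**Lemma 2.** *Let $f$ be admissible, and let $v$ be a decision node under $f$-UCT whose children are $(\eta,\lambda)$-accurate. Put $M=M(\lambda)$, and let $N_i$ count the selections of child $i$ in the first $m$ visits to $v$.*

1. *If $\Delta_i>2\eta$, then $N_i\le M+1+4f(m)/(\Delta_i-2\eta)^2$.*
2. *$|\bar X_v(m)-\mu_v|\le\eta+\sqrt{Kf(m)/m}+K(M+1)/m$.*
3. *Regardless of accuracy, $N_i\ge f(m)/5$ for every child once $m$ exceeds a constant depending only on $f$ and $K$.*

*Proof.* By symmetry, let $v$ be a max node. Suppose that $N_i>M+1$, and consider the last visit on which $i$ was selected. Child $i$ had been visited before, so it was selected for its index. More than $M$ visits to $v$ had taken place, so the value of $f$ in use lay between $\lambda$ and $f(m)$. An optimal child therefore had index at least $\mu_v-\eta$, and

$$
\bar X_i(N_i-1)+\sqrt{f(m)/(N_i-1)}\ge\mu_v-\eta. \tag{5}
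$$

Accuracy gives $\bar X_i(N_i-1)\le\mu_i+\eta+\sqrt{f(m)/(N_i-1)}$. Together with (5), this proves part 1.

Part 2 is trivial for $m<M$, so assume $m\ge M$. The total payoff from child $i$ is at least

$$
N_i(\mu_v-\eta)-\sqrt{f(m)N_i}-(M+1).
$$

This follows from (5) if $N_i>M+1$, and from nonnegativity otherwise. By accuracy, the same total is at most $N_i(\mu_v+\eta)+\sqrt{f(m)N_i}$. Sum over $i$ and use $\sum_i\sqrt{N_i}\le\sqrt{Km}$.

For part 3, some child $j$ has $N_j\ge m/K$. At its last selection, its index was at most $1+\sqrt{f(m)/(m/K-1)}$, which is at most $2$ for large $m$. At that moment, each child $i$ had index at least $\sqrt{f(m/K-1)/N_i}$. Thus $N_i\ge f(m/K-1)/4$, and (3) completes the proof. $\blacksquare$

### C. Propagating Accuracy to the Root

Lemma 2 replaces $\lambda$ by roughly $f^{-1}(\lambda)$ at each decision node. We now follow the effect of this on the tails.

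**Lemma 3.** *Under $f$-UCT with $f$ admissible, for every node $v$ and every $\eta>0$,*

$$
\Pr(\Lambda_v(\eta)>x)\le\exp\big(-(2-o(1))f^{(h(v))}(x)\big),\qquad x\to\infty.
$$

*In particular, $\bar X_v(m)\to\mu_v$ almost surely.*

*Proof.* We use induction from the leaves, and write $h=h(v)$. If $h=0$, the payoffs of $v$ are i.i.d., and Lemma 1 applies. Otherwise, let $\lambda=\max_i\Lambda_i(\eta/2)$, the maximum being over the children of $v$.

Suppose that $v$ is a decision node. By part 2 of Lemma 2, the error $|\bar X_v(m)-\mu_v|$ is at most $\eta$ whenever $m\ge CM(\lambda)$. The error is always at most $1$, so $\Lambda_v(\eta)\le CM(\lambda)$. Therefore

$$
\Pr(\Lambda_v(\eta)>x)\le\Pr\big(\lambda>f(\lfloor x/C\rfloor)\big).
$$

The children have height at most $h-1$. By induction and a union bound, the right side is at most $\exp(-(2-o(1))f^{(h)}(\lfloor x/C\rfloor))$. Now apply (3).

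Suppose instead that $v$ is a chance node. Let $\lambda'$ be the least number for which the values of its selected children are $(\eta/2,\lambda')$-accurate. By (4), $\Lambda_v(\eta)\le4K\max(\lambda,\lambda')$. Induction bounds the tail of $\lambda$, and Lemma 1 bounds that of $\lambda'$. Since $h\ge1$, the factor $4K$ is absorbed by (3). $\blacksquare$

### D. The Rate of UCT

The tail in Lemma 3 governs the whole search, and the comb shows that it is sharp.

**Theorem 1.** *Let $f$ be admissible and $D\ge2$. The scheme $f$-UCT has the following properties.*

*(a) On every tree of height at most $D$, $Z_n=O(f(n))$ almost surely, and the failure probability is at most $\exp(-(2-o(1))f^{(D)}(n))$. Moreover, for a constant $m_0$ and all large $n$,*

$$
\mathsf E[Z_n]\le Cf(n)+\sum_{m=m_0}^n\exp\big(-(2-o(1))f^{(D)}(m)\big), \tag{6}
$$

*where $o(1)$ refers to $m\to\infty$.*

*(b) For every $\delta>0$, there is a comb of height $D$ on which, for all large $n$, both recommendations fail and $Z_n\ge n/2$ with probability at least $\exp(-(2+\delta)f^{(D)}(n))$.*

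*Proof.* (a) Fix $\eta>0$ smaller than a quarter of every positive gap. Let $\lambda$ be the maximum of $\Lambda_v(\eta)$ over all $v\ne o$, and let $M=M(\lambda)$. These nodes have height at most $D-1$, so Lemma 3 gives

$$
\Pr(M>m)=\Pr(\lambda>f(m))\le\exp\big(-(2-o(1))f^{(D)}(m)\big). \tag{7}
$$

Apply part 1 of Lemma 2 to every suboptimal move. For large $n$, this gives

$$
Z_n\le C\big(\min(M,n)+f(n)\big). \tag{8}
$$

The almost sure bound follows. Taking expectations and using (7) gives (6).

If the most visited child of the root is suboptimal, then $Z_n\ge n/K$. For large $n$, (8) then forces $M\ge n/C$. The bound for this recommendation follows from (7) and (3).

For the other recommendation, part 3 of Lemma 2 shows that each child of the root has at least $f(n)/5$ visits. If $\lambda\le\eta^2f(n)/5$, every average is within $2\eta$ of its value, and the best average belongs to an optimal child. By Lemma 3, the remaining probability is at most

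$$
\exp\big(-(2-o(1))f^{(D-1)}(\eta^2f(n)/5)\big).
$$

Since $D-1\ge1$, (3) yields the claim.

(b) For small $\epsilon>0$, put $q_0=\frac12-\epsilon$ and $q_1=\frac12+\epsilon^2$. Choose $q_1>b_1>\dots>b_D>\frac12$. Let $\Pr_0$ and $\Pr_1$ denote the laws of the search on the combs with $q=q_0$ and $q=q_1$. Let $\kappa$ be the Kullback-Leibler divergence of Bernoulli$(q_0)$ from Bernoulli$(q_1)$. Since $\kappa/\epsilon^2\to2$ as $\epsilon\to0$, we may fix $\epsilon$ so that $\kappa/\epsilon^2<2+\delta/2$.

Let $G_d(m)$ count the decisions to continue in the first $m$ visits to $v_d$. The Bernoulli leaf is sampled

$$
L_n=G_D(G_{D-1}(\cdots G_1(n)\cdots))
$$

times. The following statements hold almost surely under $\Pr_0$.

By Lemmas 2 and 3, each $G_d(m)$ tends to infinity and is $O(f(m))$. At $v_D$, the index of stopping is at least $b_D>\frac12$, while the average payoff of the Bernoulli leaf tends to $\frac12-\epsilon$. Hence $G_D(m)\le(1+o(1))f(m)/\epsilon^2$. By monotonicity and (3),

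$$
L_n\le(1+o(1))f^{(D)}(n)/\epsilon^2.
$$

Let $S_n$ be the log-likelihood ratio of $\Pr_0$ to $\Pr_1$ for the first $n$ simulations. It is a sum of the first $L_n$ terms of an i.i.d. sequence with mean $\kappa$. By the strong law, $S_n\le(2+\delta/2)f^{(D)}(n)$ for all large $n$.

Let $E_n$ be the event that this inequality holds, that at least $n/2$ simulations stop at the root, and that both recommendations are to stop. Then $\Pr_0(E_n)\to1$, and

$$
\Pr\nolimits_1(E_n)=\mathsf E_0\big[e^{-S_n}\mathbb I_{E_n}\big]\ge(1-o(1))\,e^{-(2+\delta/2)f^{(D)}(n)}.
$$

When $q=q_1$, stopping at the root is suboptimal. $\blacksquare$

**Corollary 1.** *Let $D\ge2$ and $c>0$. On every tree of height at most $D$, the failure probability and the absolute bias of UCT are at most*

$$
\big(\log^{(D-1)}n\big)^{-2c^2+o(1)}.
$$

*For every $\delta>0$, there is a tree of height $D$ on which both are at least $(\log^{(D-1)}n)^{-2c^2-\delta}$ for all large $n$.*

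*Proof.* For $f=c^2\log$, (3) gives $f^{(D)}(n)\sim c^2\log^{(D)}n$. This settles the failure probability. In (6), the terms with $m\le\sqrt n$ contribute $O(\sqrt n)$, and the others have $f^{(D)}(m)\sim f^{(D)}(n)$. The bounds on the bias now follow from (2), since the comb has no min nodes. $\blacksquare$

Thus the regret of UCT is logarithmic on almost every run, while its expectation can be nearly linear.

### E. Choice of Exploration Function

A larger $f$ raises the first term of (6) and lowers the second. The next theorem shows that the resulting balance is the best that any local scheme can achieve.

**Theorem 2.** *Let $f$ be admissible and $D\ge2$. There is a local scheme with $\mathsf E[Z_n]=O(f(n))$ on every tree of height at most $D$ if and only if*

$$
\liminf_{n\to\infty}\frac{f^{(D)}(n)}{\log n}>0. \tag{9}
$$

*When (9) holds, $(Af)$-UCT is such a scheme, for a constant $A$ depending only on $f$ and $D$.*

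*Proof.* Assume (9). By (3), we can choose $A$ so that $(Af)^{(D)}(m)\ge\log m$ for large $m$. The terms of the sum in (6) are then at most $m^{-2+o(1)}$, so the sum is bounded.

Conversely, take a local scheme with the stated regret. Consider a *base comb* with $\frac34>b_1>\dots>b_D>q=\frac14$, and define $G_d$ as before.

Fix $d$, and modify the base comb by setting $b_1,\dots,b_{d-1}$ to zero. In the modified tree, stopping above $v_d$ and continuing at $v_d$ are both suboptimal. If $Z_{2m}\le m$, then at least $m$ of the first $2m$ simulations reach $v_d$, and hence $G_d(m)\le Z_{2m}$. We have $\mathsf E[Z_{2m}]=O(f(m))$ and $f(m)=o(m)$. Markov's inequality therefore supplies a constant $B$ such that, for all $d$ and all large $m$,

$$
\Pr\big(G_d(m)>Bf(m)\big)\le\frac1{2D}. \tag{10}
$$

The modification leaves the subtree of $v_d$ unchanged. By locality, (10) also holds on the base comb.

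Put $n_0=n$ and $n_d=\lfloor Bf(n_{d-1})\rfloor$. Each $G_d$ is nondecreasing. By (10), with probability at least $1/2$ on the base comb, $N_{v_{d+1}}(n)\le n_d$ for every $d$. For large $n$ we have $n_1\le n/2$, and (3) gives $n_D\sim Bf^{(D)}(n)$.

Now change $q$ to $\frac34$. Each sample of the Bernoulli leaf lowers the likelihood by a factor of at most $3$. The event just described therefore has probability at least $3^{-n_D}/2$ on the new comb. On this event, at least $n/2$ simulations stop at the root, which is now suboptimal. Thus

$$
\frac n4\,3^{-n_D}\le\mathsf E[Z_n]=O(f(n))=n^{o(1)}.
$$

Taking logarithms gives (9). $\blacksquare$

The critical rate is a $D$th root of the logarithm under composition. Such roots exist within our class.

**Lemma 4.** *For every $D\ge2$, there is an admissible function $r_D$ with $r_D^{(D)}(x)=\log x$ for all large $x$.*

*Proof.* See the Appendix. $\blacksquare$

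**Corollary 2.** *Let $D\ge2$. On every tree of height at most $D$, $r_D$-UCT has expected regret $O(r_D(n))$, bias $O(r_D(n)/n)=O(n^{-1+o(1)})$, and failure probability at most $n^{-2+o(1)}$. No local scheme has expected regret $O(f(n))$ on all such trees for an admissible $f=o(r_D)$, or for $f=(\log n)^k$ with any $k>0$.*

*Proof.* The upper bounds follow from Theorem 1(a) and (2). If $f=o(r_D)$, then $f^{(D)}(n)\le f(r_D^{(D-1)}(n))=o(\log n)$. If $f=(\log n)^k$, then already $f^{(2)}(n)=o(\log n)$. Apply Theorem 2. $\blacksquare$

### F. Exploration on a Global Clock

The obstruction in Theorem 2 is that a rarely visited node cannot tell how long the search has been running. The active LZ algorithm has no such difficulty, because its exploration schedule is shared by all contexts. The same remedy works for UCT.

Suppose that the budget $n\ge3$ is known. Let $\ell(v)$ be the number of edges on the longest downward path from $v$. Fix $\beta\ge1$, and put

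$$
\lambda_\ell=(36K)^\ell\beta\log n.
$$

*Global UCT* is Algorithm 1 with $f(m)$ replaced, at node $v$, by $9\lambda_{\ell(v)-1}$.

**Theorem 3.** *On every tree, global UCT has expected regret $O(\log n)$, bias $O(\log n/n)$, and failure probability $O(n^{1-2\beta})$.*

*Proof.* Consider the payoffs of each leaf, and the values of the children selected by each chance node. By Hoeffding's inequality, except with probability $O(n^{1-2\beta})$, the first $m$ terms of each of these sequences average to within $\sqrt{\lambda_0/m}$ of their mean, for all $m\le n$. We work on this event and prove by induction that

$$
|\bar X_v(m)-\mu_v|\le\sqrt{\lambda_{\ell(v)}/m},\qquad m\le n. \tag{11}
$$

Leaves are immediate, and (4) handles chance nodes. By symmetry, it remains to treat a max node $v$. Put $\lambda=\lambda_{\ell(v)-1}$. The index of child $i$ lies between $\mu_i+2\sqrt{\lambda/N_i}$ and $\mu_i+4\sqrt{\lambda/N_i}$. An optimal child thus has index at least $\mu_v$. Considering the last selection of $i$, we obtain

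$$
\Delta_i^2(N_i-1)\le16\lambda. \tag{12}
$$

Since $\lambda\ge1$, this implies $\Delta_iN_i\le5\sqrt{\lambda N_i}$. Consequently,

$$
m|\bar X_v(m)-\mu_v|\le\sum_i\big(\Delta_iN_i+\sqrt{\lambda N_i}\big)\le6\sqrt{K\lambda m},
$$

which is (11).

By (12), $Z_n=O(\log n)$ on our event. Its complement contributes $O(n^{2-2\beta})=O(1)$ to $\mathsf E[Z_n]$. This proves the claims about regret and bias.

For large $n$, the most visited child $j$ of the root is optimal on our event. Take the root to be a max node. At the last selection of $j$, its index was $\mu_o+o(1)$. The lower bound on the other indices gives $2\sqrt{\lambda/N_i(n)}\le\Delta_i+o(1)$. By (11), each suboptimal child has average at most $\mu_o-\Delta_i/2+o(1)$, while $j$ has average $\mu_o+o(1)$. Both recommendations are therefore optimal. $\blacksquare$

If the budget is unknown, one can restart the search with successive budgets $2^{2^j}$, $j\ge1$. Summing over these runs preserves the $O(\log n)$ expected regret.

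### G. Discounted Problems

Finally, we consider an infinite tree of actions and observations, as in [10]. There are at most $K$ actions and $K$ observations. The law of the next observation may depend arbitrarily on the history $u$ and the action $a$. Observing $x$ yields a reward $g(u,a,x)\in[0,1]$. For a discount factor $\alpha\in(0,1)$, the values satisfy

$$
\mu_u=\max_a\mu_{ua},\qquad \mu_{ua}=\mathsf E\big[(1-\alpha)g(u,a,x)+\alpha\mu_{uax}\big].
$$

*Incremental UCT* descends according to (1) until it reaches a history that has not been visited. It adds this history to the tree and credits it with an initial estimate in $[0,1]$, for example the result of an independent rollout. It then moves back up the path. If $uax$ has received payoff $X$, then $ua$ and $u$ receive $(1-\alpha)g(u,a,x)+\alpha X$. In (1), $m$ counts the earlier visits on which an action was chosen.

The tree therefore grows by the Lempel-Ziv parsing rule. As in [10], we truncate the backward induction at a finite depth and let discounting control the remainder. Write $\log^*n$ for the least $j$ with $\log^{(j)}n\le1$.

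**Theorem 4.** *Fix $\alpha\in(0,1)$, $c>0$ and $K\ge2$. The supremum of $\mathsf E|\bar X_o(n)-\mu_o|$ under incremental UCT, over all environments and initial estimates, is*

$$
\alpha^{(1+o(1))\log^*n}.
$$

*Proof.* Constants in this proof depend only on $\alpha$, $c$ and $K$.

*Upper bound.* Fix a depth $J$, and put $\delta=\alpha^J$ and $B=C\delta^{-3}$, with $C$ large. Each pair $ua$ has an i.i.d. sequence of variables $(1-\alpha)g(u,a,x)+\alpha\mu_{uax}$, with mean $\mu_{ua}$. By Lemma 1, all such sequences for histories $u$ of depth less than $J$ are $(\delta,B)$-accurate, except with probability

$$
K^{2J}\delta^{-2}e^{-2B}=o(\alpha^J).
$$

We work on this event.

Suppose that all histories $uax$ are $(\eta,\lambda)$-accurate, with $\lambda\ge B$. The calculation in (4) shows that each $ua$ is $(\alpha\eta+\delta,4K\lambda)$-accurate. Apply part 2 of Lemma 2 to the visits to $u$ after the first, noting that $M(4K\lambda)\le2e^{B\lambda}$. The first visit changes the average by at most $1/m$. For $C$ large and $m\ge Be^{B\lambda}$, the error at $u$ is therefore at most $\alpha\eta+2\delta$. For smaller $m$ it is at most $1$. Hence $u$ is

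$$
(\alpha\eta+2\delta,\ Be^{B\lambda})\text{-accurate}.
$$

Every history at depth $J$ is $(1,B)$-accurate. After $J$ steps, we find that the root is $(O(\alpha^J),\lambda_J)$-accurate, where now $\lambda_0=B$ and $\lambda_{j+1}=Be^{B\lambda_j}$.

The numbers $y_j=2B\lambda_j\geq 2B^2$ satisfy $y_{j+1}=2B^2e^{y_j/2}\le e^{y_j}$. Thus

$$
\log^*\lambda_J\le J+\log^*(2B^2)=(1+o(1))J.
$$

We can therefore take $J=(1-o(1))\log^*n$ with $\log^*\lambda_J\le\log^*n-2$, so that $\lambda_J\le\log n$. The expected error is $O(\alpha^J)+\sqrt{(\log n)/n}=O(\alpha^J)$.

*Lower bound.* We adapt the chain of [7]. Let $J=\log^*n$, and take a chain of histories $u_J,\dots,u_0$ with root $u_J$. Put

$$
\Delta_i=\tfrac14(1-\alpha)(\alpha/2)^i,\qquad b_0=0,\qquad b_i=\alpha b_{i-1}+\Delta_i.
$$

At $u_i$, for $i\ge1$, stopping yields reward $b_i/(1-\alpha)$, and continuing leads to $u_{i-1}$. At $u_0$, either action yields a Bernoulli$(\frac12)$ reward. All other rewards, and all initial estimates, are zero. Then

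$$
b_i\le\tfrac14(1-\alpha)\alpha^i,\qquad \mu_o\ge\tfrac12(1-\alpha)\alpha^J.
$$

As long as $u_0$ has yielded only zeros, every payoff at $u_i$ is at most $b_i$. Stopping has average $b_i$, and continuing has average at most $b_i-\Delta_i$. The visit counts $n_i\geq1$ of the nodes $u_i$ therefore satisfy

$$
n_{i-1}\le1+c^2\Delta_i^{-2}\log n_i\le1+A^i\log n_i
$$

for a constant $A\ge1$.

Define $t_i=e^{t_{i-1}}$, where $t_0$ is a constant integer so large that $t_{i-1}\ge3A^i$ for all $i\ge1$. If $n_i\le t_i^2$, then $n_{i-1}\le1+2A^it_{i-1}\le t_{i-1}^2$. Since $n_J=n\le t_J$, we conclude that $n_0\le t_0^2$.

With probability $2^{-t_0^2}$, the first $t_0^2$ rewards at $u_0$ are zero. In that case $\bar X_o(n)\le b_J$, and the error is at least $\frac14(1-\alpha)\alpha^J$. $\blacksquare$

## V. Conclusion

We have determined the worst-case rate of convergence of UCT and the best regret available to local tree search. Both are explained by one recursion. When exploration is governed by local visit counts, each level of decisions composes the exploration function with itself once more. A shared exploration schedule, as in the active LZ algorithm, breaks this recursion.

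Some questions remain. The bounds for finite trees are asymptotic, with constants that depend on the gaps, and Corollary 1 is sharp over trees of a given height rather than for each tree. It would be useful to read off the number of logarithms, and the exponent, from an individual tree. We have also not treated searches that merge different histories leading to the same state. Such searches are not local, and their rates may differ.

## References

[1] L. Kocsis and C. Szepesvári, "Bandit based Monte-Carlo planning," in *Proc. European Conference on Machine Learning*, 2006.

[2] D. Shah, Q. Xie, and Z. Xu, "Nonasymptotic analysis of Monte Carlo tree search," *Operations Research*, vol. 70, no. 6, 2022.

[3] T. Dam, O.-A. Maillard, and E. Kaufmann, "Power mean estimation in stochastic Monte-Carlo tree search," in *Proc. Uncertainty in Artificial Intelligence*, 2024.

[4] J.-Y. Audibert, R. Munos, and C. Szepesvári, "Exploration–exploitation tradeoff using variance estimates in multi-armed bandits," *Theoretical Computer Science*, vol. 410, no. 19, 2009.

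[5] R. Arora, T. V. Marinov, and M. Mohri, "Corralling stochastic bandit algorithms," in *Proc. Artificial Intelligence and Statistics*, 2021.

[6] T. L. Lai and H. Robbins, "Asymptotically efficient adaptive allocation rules," *Advances in Applied Mathematics*, vol. 6, no. 1, 1985.

[7] P.-A. Coquelin and R. Munos, "Bandit algorithms for tree search," in *Proc. Uncertainty in Artificial Intelligence*, 2007.

[8] L. Orseau and R. Munos, "Super-exponential regret for UCT, AlphaGo and variants," arXiv preprint, 2024.

[9] M. Simchowitz and K. Jamieson, "Non-asymptotic gap-dependent regret bounds for tabular MDPs," in *Advances in Neural Information Processing Systems*, 2019.

[10] V. F. Farias, C. C. Moallemi, B. Van Roy, and T. Weissman, "Universal reinforcement learning," *IEEE Transactions on Information Theory*, vol. 56, no. 5, 2010.

[11] J. Ziv and A. Lempel, "Compression of individual sequences via variable-rate coding," *IEEE Transactions on Information Theory*, vol. 24, no. 5, 1978.

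[12] G. Szekeres, "Fractional iteration of exponentially growing functions," *Journal of the Australian Mathematical Society*, vol. 2, 1962.

## Appendix: Proof of Lemma 4

We use the classical construction through Abel's functional equation; see [12]. Define $\psi(x)=x$ on $[0,1]$, and $\psi(x)=1+\psi(\log x)$ for $x>1$. This is a continuously differentiable increasing bijection of $[0,\infty)$. For $x>1$, its derivative satisfies

$$
x\psi'(x)=\psi'(\log x), \tag{13}
$$

and induction shows that $\psi'$ is nonincreasing.

For $x\ge1$, put $r(x)=\psi^{-1}(\psi(x)-1/D)$. The function $r$ is increasing and unbounded, and $r(x)\le x$. For large $x$, we have $r^{(D)}(x)=\log x$ and $\log r(x)=r(\log x)$. By (13),

$$
\frac{xr'(x)}{r(x)}=\frac{\psi'(\log x)}{\psi'(\log r(x))}\le1
$$

for large $x$, so $r(x)/x$ is eventually nonincreasing. Its limit is zero, since otherwise $r^{(D)}$ would grow linearly. A second application of (13) gives

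$$
\frac{xr'(x)}{r(x)}=\frac{\log r(x)}{\log x}\cdot\frac{\psi'(\log\log x)}{\psi'(\log\log r(x))}\le\frac{r(\log x)}{\log x}\longrightarrow0.
$$

Integrating $r'/r$ from $x$ to $2x$ shows that $r(2x)/r(x)\to1$. Thus $r_D=r$ is admissible. $\blacksquare$
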